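# Short proofs of the Rottenfußer–Rückert–Rempe–Schleicher theorems on dynamic rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary construction of a hyperbolic entire function in the Eremenko–Lyubich class whose Julia set has only bounded path components. The function is defined by an explicit series and one contour integral. Changing one piecewise linear map in the construction gives a Julia set with no arcs at all. We also give a one-page proof of the complementary theorem: for finite compositions of finite-order functions in this class, every escaping point lies on a uniformly escaping curve to infinity.

## 1. Introduction

For a transcendental entire function $f$, let $J(f)$ be its Julia set and $I(f)=\{z:f^n(z)\to\infty\}$ its escaping set. Let $S(f)$ be the closure of the set of finite critical and asymptotic values. The class $\mathcal B$ consists of those $f$ for which $S(f)$ is bounded; for these, $I(f)\subset J(f)$ [EL]. A function $f\in\mathcal B$ is *hyperbolic* if every point of $S(f)$ lies in the basin of an attracting cycle.

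Eremenko asked whether every escaping point can be joined to $\infty$ by a curve in $I(f)$. Rottenfußer, Rückert, Rempe and Schleicher answered this with two theorems [RRRS, Theorems 1.1 and 1.2].

**Theorem A.** *There is a hyperbolic $f\in\mathcal B$ such that every path component of $J(f)$ is bounded.*

**Theorem B.** *Let $f$ be a finite composition of finite-order functions in $\mathcal B$. Then every $z\in I(f)$ can be joined to $\infty$ by an injective curve on which $f^n\to\infty$ uniformly.*

They also sketched a proof of the following strengthening of Theorem A [RRRS, Theorem 8.4].

**Theorem A′.** *There is a hyperbolic $f\in\mathcal B$ such that every path in $J(f)$ is constant.*

We prove all three statements in full.

### Previous proofs

The original proof of Theorem A builds a winding domain and estimates its Riemann map along three families of hyperbolic geodesics. It then approximates this model by an entire function and checks that the estimates survive. Rempe [R2] refined the approximation step. Bishop [Bi1] obtained examples with finitely many singular values by quasiconformal folding, and Brown [Br] obtained examples of very slow growth.

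Theorem A′ follows from Rempe's construction of Julia sets made of pseudo-arcs [R3]. Benitez and Rempe [BR] simplified that construction, and theirs is the simplest complete proof of Theorem A′ that I know. They insert wiggles into a domain inductively while controlling its Riemann map. They then pass to an entire function using Bishop's theorem on models [Bi2] and Rempe's rigidity theorem [R1]. The counterexamples to Eremenko's conjecture in [MRW] use Arakelyan's theorem, which does not control singular values, so they do not give Theorem A.

The original proof of Theorem B derives a "head-start condition" from the geometry of tracts. It orders points by their speed of escape, constructs unbounded continua, and applies the order characterisation of the arc; see also the survey [BeR, §7]. Barański [Ba] independently treated finite-order functions of disjoint type.

### What is new

For Theorems A and A′ we reverse the usual order of construction. We first choose a real function $h$, and then *write down* a univalent map whose log-modulus follows $h$ to within $0.14$ (Lemma 1). So there is no domain to design and no unknown Riemann map to estimate. We work directly with the entire function, so no conjugacy to a model is needed. The deepest tool is Koebe's $1/4$-theorem.

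For Theorem B we write down an explicit pseudo-orbit and apply the contraction principle. This produces the curve together with a parametrisation, without head-start conditions, orderings or continuum theory. The only non-textbook input is the Eremenko–Lyubich derivative estimate.

Several ideas are borrowed.

- The multiplication of wiggles, and the use of Koebe's theorem to bound a classical Cauchy integral, come from [RRRS, §§6–7].
- Comparing the dynamics with an interval map comes from [R3, BR].
- Crooked maps come from the theory of the pseudo-arc [Bin].
- The two estimates behind (12) also underlie [RRRS, Theorems 5.6 and A.1].
- Our parametrisation of rays is modelled on the one for exponential maps in [SZ].

I do not reprove the refinements concerning growth, finite singular sets or pseudo-arcs.

Throughout, $\operatorname{Log}$, $\operatorname{Arg}$ and $\sqrt{\ }$ denote principal branches.

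## 2. An entire function with a prescribed profile

A *profile* is a function $h:(0,\infty)\to[20,\infty)$, with $h(r)\to\infty$ as $r\to\infty$, of the form

$$
h(r)=20+\sum_j c_j\log^+(r/r_j),\qquad \sum_j|c_j|\le\tfrac1{10}.
$$

Here the $c_j$ are real and nonzero, and the sequence $r_j\ge1$ has no finite accumulation point. Thus $h$ is a piecewise linear function of $\log r$, and the $c_j$ are the jumps of its slope. Clearly

$$
|h(r)-h(r')|\le\tfrac1{10}\,|\log^+r-\log^+r'|\le\tfrac12|r-r'|. \tag{1}
$$

Fix a profile $h$. On the slit plane $\Omega=\mathbb C\setminus(-\infty,0]$ define

$$
L(\zeta)=20+2\sum_jc_j\operatorname{Log}(1+w_j),\qquad w_j=i\,\operatorname{sgn}(c_j)\sqrt{\zeta/r_j},\qquad \Psi=e^L .
$$

Since $\operatorname{Re}\sqrt\zeta>0$, we have $c_j\operatorname{Im}w_j>0$. So each term is holomorphic, and the series converges locally uniformly.

**Lemma 1.** *The map $\Psi$ is univalent on $\Omega$, and $0<\operatorname{Im}L<1$. On the sector $W=\{\zeta\in\Omega:|\operatorname{Arg}\zeta|\le2\pi/3\}$,*

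$$
\bigl|\operatorname{Re}L(\zeta)-h(|\zeta|)\bigr|\le\tfrac15\log2,\qquad |\zeta L'(\zeta)|\le\tfrac15 . \tag{2}
$$

*Proof.* We have $0<c_j\operatorname{Arg}(1+w_j)<\pi|c_j|$, so $0<\operatorname{Im}L<\pi/5$. Moreover,

$$
\zeta L'(\zeta)=\sum_j\frac{c_jw_j}{1+w_j},\qquad 
\operatorname{Im}\bigl(\zeta L'(\zeta)\bigr)=\sum_j\frac{c_j\operatorname{Im}w_j}{|1+w_j|^2}>0 .
$$

So the derivative of $u\mapsto L(e^u)$ has positive imaginary part on the convex strip $|\operatorname{Im}u|<\pi$. Every difference quotient is an average of this derivative and is therefore nonzero (the Noshiro–Warschawski argument). Hence $L$ is injective. So is $\Psi$, because $0<\operatorname{Im}L<1$.

If $\zeta\in W$, then $w_j$ and $1/w_j$ lie in the sector $|\operatorname{Arg}w|\le5\pi/6$, whose distance from $-1$ is $1/2$. Thus

$$
\tfrac12\max(1,|w_j|)\le|1+w_j|\le2\max(1,|w_j|).
$$

Since $2\log^+|w_j|=\log^+(|\zeta|/r_j)$, both estimates in (2) follow by summation. ∎

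**Lemma 2.** *There is an entire function $f$ such that*

$$
|f(\Psi(\zeta))-e^\zeta|\le e^7\quad(\zeta\in\Omega),\qquad |f(z)|\le e^7\quad(z\notin\Psi(\Omega)).
$$

*Proof.* Put $\ell(\zeta)=\operatorname{Re}\zeta+|\operatorname{Im}\zeta|/\sqrt3$. For $d\ge2$, let

$$
\Gamma_d=\{\ell=d\}=\{d+te^{\pm2\pi i/3}:t\ge0\},
$$

oriented upwards, and set

$$
F_d(z)=\frac1{2\pi i}\int_{\Gamma_d}\frac{e^\zeta\,\Psi'(\zeta)}{\Psi(\zeta)-z}\,d\zeta .
$$

On $\{\ell\ge2\}\subset W$, the estimates (2) show that $\Psi(\zeta)\to\infty$ as $\zeta\to\infty$. They also give $\Psi=O(|\zeta|^{1/10})$, so $\Psi'=\Psi L'$ is bounded there. The factor $e^\zeta$ decays exponentially on and between any two of the contours. Hence $F_d$ is holomorphic off the closed set $\Psi(\Gamma_d)$, and the residue theorem applies between contours.

For $d<d'$ and $z\notin\Psi(\Gamma_d\cup\Gamma_{d'})$, it shows that $F_{d'}(z)-F_d(z)$ equals $e^\omega$ if $z=\Psi(\omega)$ with $d<\ell(\omega)<d'$, and equals $0$ otherwise. Any bounded set misses $\Psi(\{\ell\ge d\})$ for large $d$. So $f=\lim_{d\to\infty}F_d$ is entire, and for $z\notin\Psi(\Gamma_d)$,

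$$
f(z)-F_d(z)=\begin{cases}e^\omega&\text{if }z=\Psi(\omega)\text{ with }\ell(\omega)>d,\\ 0&\text{otherwise.}\end{cases} \tag{3}
$$

Now fix $z\in\mathbb C$. Since $\ell$ is $(2/\sqrt3)$-Lipschitz, the open $1$-neighbourhoods of $\Gamma_2$ and $\Gamma_5$ are disjoint subsets of $\Omega$. As $\Psi$ is injective, there is $d\in\{2,5\}$ such that $\Psi$ omits $z$ on the $1$-neighbourhood of $\Gamma_d$. Koebe's $1/4$-theorem gives $|\Psi(\zeta)-z|\ge|\Psi'(\zeta)|/4$ for $\zeta\in\Gamma_d$. Therefore

$$
|F_d(z)|\le\frac2\pi\int_{\Gamma_d}|e^\zeta|\,|d\zeta|=\frac8\pi e^d<3e^5 .
$$

Finally, $|e^\omega|\le e^5$ whenever $\ell(\omega)\le d$. So (3) gives both claims with the bound $4e^5<e^7$. ∎

For $\operatorname{Re}\zeta>9$, Lemma 2 gives $|e^{-\zeta}f(\Psi(\zeta))-1|<1/7$. Hence

$$
f(\Psi(\zeta))=e^{\zeta+\eta(\zeta)}, \tag{4}
$$

where $\eta$ is holomorphic and $|\eta|\le1/6$. By Cauchy's estimate, $|\eta'|\le1/6$ for $\operatorname{Re}\zeta>10$. Lemmas 1 and 2 also show that

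$$
|f(z)|\ge e^{11}\ \Longrightarrow\ z=\Psi(\zeta)\text{ with }\operatorname{Re}\zeta>10,\quad \log|z|>19,\quad 0<\operatorname{Arg}z<1 . \tag{5}
$$

**Lemma 3.** *The function $f$ belongs to $\mathcal B$ and is hyperbolic. Moreover, $|f|\ge e^{11}$ on $J(f)$.*

*Proof.* By (4), $f$ is unbounded. By (5), it is bounded on the real axis. So it is transcendental.

By (4), (5) and $|\eta'|<1$, there is no critical value of modulus at least $e^{11}$. Suppose that $f\to a$ along a curve $z(t)\to\infty$, where $e^{11}<|a|<\infty$. Then eventually $z(t)=\Psi(\zeta(t))$ with $\operatorname{Re}\zeta(t)>10$. The function $\zeta(t)+\eta(\zeta(t))$ is a continuous logarithm of $f(z(t))$, so it converges. Hence $\zeta(t)$ is bounded, and by (2) so is $z(t)$, a contradiction. Thus $S(f)\subset\{|z|\le e^{11}\}$.

By (5), $f$ maps the disc $D=\{|z|<e^{12}\}$ into $\{|z|<e^{11}\}$. By the Schwarz–Pick lemma, $D$ lies in the basin of an attracting fixed point. So $f$ is hyperbolic, and the forward invariant set $J(f)$ misses $D$. ∎

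The next proposition reduces the study of paths in $J(f)$ to that of the real function $h$.

**Proposition 4.** *Let $\gamma:[0,1]\to J(f)$ be a path.*

(a) *There are constants $s_n\ge0$ and continuous functions $X_n:[0,1]\to[20,\infty)$, for $n\ge0$, such that*

$$
X_n=h\bigl(\max(X_{n+1},s_n)\bigr),\qquad \bigl|X_0-\log|\gamma|\bigr|\le\tfrac12 . \tag{6}
$$

(b) *For $z,z'$ on $\gamma$, we have $|\operatorname{Log}f(z)-\operatorname{Log}f(z')|\ge2\,|\operatorname{Log}z-\operatorname{Log}z'|$.*

*Proof.* By Lemma 3 and (5), we can write $f^n\circ\gamma=\Psi\circ\zeta_n$, where $\zeta_n$ is a path in $\{\operatorname{Re}\zeta>10\}$. Then $\operatorname{Log}(f^n\circ\gamma)=L(\zeta_n)$. By (4),

$$
\zeta_n+\eta(\zeta_n)=L(\zeta_{n+1})+2\pi im_n, \tag{7}
$$

where the integer $m_n$ is constant along the path, by continuity.

(a) Put $x_n=\operatorname{Re}L(\zeta_n)>19$ and $s_n=2\pi|m_n|$. By (7), $\zeta_n$ is within $7/6$ of $x_{n+1}+2\pi im_n$. So $|\zeta_n|$ is within a factor $2$ of $\max(x_{n+1},s_n)$. Writing $h_n(x)=h(\max(x,s_n))$, we obtain from (1) and (2) that

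$$
|x_n-h_n(x_{n+1})|\le\tfrac15\log2+\tfrac1{10}\log2<\tfrac14 .
$$

Each $h_n$ is $\frac12$-Lipschitz. Consider the functions $h_n\circ\dots\circ h_{m-1}\circ x_m$ for $m\ge n$, the first of which is $x_n$. Those with indices $m$ and $m+1$ differ by at most $2^{n-m}/4$. So they converge uniformly as $m\to\infty$, and the limits $X_n$ satisfy (6).

(b) On the convex set $\{\operatorname{Re}\zeta>10\}$ we have $|\eta'|\le1/6$ and $|L'|\le1/50$. Write $z=\Psi(\zeta)$ and $z'=\Psi(\zeta')$. By (7),

$$
|\operatorname{Log}f(z)-\operatorname{Log}f(z')|\ge\tfrac56|\zeta-\zeta'|\ge2\,|L(\zeta)-L(\zeta')|. \qquad∎
$$

## 3. Proof of Theorem A

### Building a profile from blocks

Suppose that for all integers $a<b$ we are given a continuous piecewise linear map $g_{a,b}:[0,1]\to[a,b]$ with $g_{a,b}(0)=a$ and $g_{a,b}(1)=b$.

Put $a_0=20$ and $a_1=21$, and let $h=20$ on $(0,a_1]$. For $k=0,1,\dots$ in turn, choose an integer $a_{k+2}>a_{k+1}$ and define

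$$
h\bigl(a_{k+1}^{1-t}\,a_{k+2}^{\,t}\bigr)=g_{a_k,a_{k+1}}(t),\qquad 0\le t\le1 .
$$

As a function of $\log r$, this part of $h$ has finitely many linear pieces. Take $a_{k+2}$ so large that the absolute values of their slopes sum to at most $2^{-k}/40$. Then the absolute values of all slopes of $h$ sum to at most $1/20$, and those of the jumps in slope to at most $1/10$. So $h$ is a profile.

Write $A_k=[a_k,a_{k+1}]$. For every $k\ge0$,

$$
h(A_{k+1})=A_k,\qquad h\le a_k\ \text{ on }(0,a_{k+1}],\qquad h\ge a_k\ \text{ on }[a_{k+1},\infty). \tag{8}
$$

### The example

Let $g_{a,b}$ be the zigzag that interpolates linearly between the values $a,b,a,b$ at $0,\frac13,\frac23,1$. Let $h$ be the resulting profile, and let $f\in\mathcal B$ be the hyperbolic function of Section 2.

Suppose that $J(f)$ has an unbounded path component. Then there are an index $k$ and a path $\gamma:[0,1]\to J(f)$ with

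$$
\log|\gamma(0)|<a_k-\tfrac12,\qquad \log|\gamma(1)|>a_{k+1}+\tfrac12 .
$$

Take $X_n$ and $s_n$ from Proposition 4. We claim that for all $n\ge0$,

$$
X_n(0)<a_{k+n},\qquad X_n(1)>a_{k+n+1},\qquad s_n<a_{k+n+1}. \tag{9}
$$

The first two inequalities hold for $n=0$. If they hold for some $n$, then (6) and (8) give

$$
\max(X_{n+1}(0),s_n)<a_{k+n+1},\qquad \max(X_{n+1}(1),s_n)>a_{k+n+2}.
$$

This yields the third inequality for $n$ and the first two for $n+1$, proving (9).

By (6), (8) and the bounds on the $s_j$, we have $X_0(t)=h^n(X_n(t))$ whenever $X_n(t)\in A_{k+n}$. The iterate $h^n:A_{k+n}\to A_k$ consists of $3^n$ monotone laps, each onto $A_k$. So there are points $y_0<\dots<y_{3^n}$ in $A_{k+n}$ at which $h^n$ takes the values $a_k$ and $a_{k+1}$ alternately.

By (9) and the intermediate value theorem, there are times $t_0<\dots<t_{3^n}$ with $X_n(t_i)=y_i$. Thus $X_0$ passes between $a_k$ and $a_{k+1}$ at least $3^n$ times, for every $n$. This contradicts the uniform continuity of $X_0$ on $[0,1]$. Theorem A is proved. ∎

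## 4. Proof of Theorem A′

Call a continuous real function $g$ on a compact interval *$\delta$-crooked* if for all $p<q$ in that interval there are $p\le q'\le p'\le q$ with

$$
|g(q')-g(q)|\le\delta,\qquad |g(p')-g(p)|\le\delta .
$$

This condition is unchanged by reversing the interval. By the intermediate value theorem, it is therefore preserved by precomposition with any continuous map between compact intervals. Postcomposition with a $\frac12$-Lipschitz map halves $\delta$.

Call $[p,q]$ *tight* for $g$ if all values of $g$ on $(p,q)$ lie strictly between $g(p)$ and $g(q)$. Any interval with $g(p)\ne g(q)$ contains a tight interval with the same endpoint values, in the same order. So it suffices to check crookedness on tight intervals.

**Lemma 5.** *The maps $g_{a,b}$ of Section 3 can be chosen to be $1$-crooked.*

*Proof.* If $b-a\le2$, take $g_{a,b}$ linear and $p'=q'=(p+q)/2$. Otherwise, by induction on $b-a$, let $g=g_{a,b}$ be the concatenation of three $1$-crooked pieces

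$$
a\to b-1,\qquad b-1\to a+1,\qquad a+1\to b .
$$

These are $g_{a,b-1}$, the reverse of $g_{a+1,b-1}$, and $g_{a+1,b}$.

Let $[p,q]$ be tight. If it lies in one piece, we are done. Otherwise $(p,q)$ contains one of the two junctions.

Suppose it contains the first, where $g=b-1$. By tightness, one endpoint value exceeds $b-1$. Such values occur only after the second junction. So $g(q)>b-1$, and $(p,q)$ also contains the second junction, where $g=a+1$. Tightness now gives $g(p)<a+1$. Hence the first and second junctions serve as $q'$ and $p'$. The case of the second junction is symmetric. ∎

Build $h$ from these maps as in Section 3, and let $f$ be the function of Section 2. Then $h$ is $1$-crooked on each block $A_{k+1}$. Let $\gamma$ be a path in $J(f)$, with $X_n$ and $s_n$ as in Proposition 4.

Fix $k\ge0$, and let $P_n:\mathbb R\to A_{k+n}$ be the nearest-point projection. By (8), $P_n\circ h=h\circ P_{n+1}$ on $(0,\infty)$. Since $P_{n+1}$ is nondecreasing, the functions $U_n=P_n\circ X_n$ satisfy

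$$
U_n=h\bigl(\max(U_{n+1},P_{n+1}(s_n))\bigr).
$$

The argument of $h$ here is a continuous map into $A_{k+n+1}$, so every $U_n$ is $1$-crooked. Also, $U_n$ is a $\frac12$-Lipschitz function of $U_{n+1}$. Hence $U_0$ is $2^{-n}$-crooked for every $n$, and so is $0$-crooked by compactness.

A $0$-crooked function has no tight interval, since tightness would force $q'=q$ and $p'=p$. So $U_0$ is constant. As $k$ was arbitrary, $X_0$ is constant.

By (5) and (6), it follows that $\operatorname{Log}\gamma$ has diameter at most $2$. This holds for every path in $J(f)$, in particular for $f^n\circ\gamma$. By Proposition 4(b), the diameter of $\operatorname{Log}\gamma$ is then at most $2^{1-n}$ for every $n$. So $\gamma$ is constant. ∎

## 5. Proof of Theorem B

This section is independent of Sections 2–4. Let $\mathbb H$ be the right half-plane, with hyperbolic metric $|dw|/\operatorname{Re}w$ and distance $d$. Note that

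$$
|\log\operatorname{Re}w-\log\operatorname{Re}w'|\le d(w,w'). \tag{10}
$$

We use the following standard consequence of Koebe's theorem.

**Eremenko–Lyubich estimate** [EL, §2, Lemma 1]. *Let $g\in\mathcal B$, with $S(g)\cup\{g(0)\}$ contained in the open unit disc. Suppose that $g(e^{u})=e^{u'}$ with $u'\in\mathbb H$. Then there is a univalent $G:\mathbb H\to\mathbb C$ with*

$$
G(u')=u,\qquad g\circ\exp\circ\,G=\exp,\qquad |G'(w)|\le4\pi/\operatorname{Re}w .
$$

Write $f=f_{N-1}\circ\dots\circ f_0$, with each $f_j\in\mathcal B$ of finite order, and extend the sequence by $f_{n+N}=f_n$. After conjugating all $f_j$ by one dilation, we may assume that the estimate applies to each of them.

By finite order, there are $\rho\ge1$ and $R\ge e^{8\pi\rho}$ such that $\log|f_j(z)|\le|z|^\rho$ whenever $\log|f_j(z)|\ge R$. Put $\Delta=(4\pi+1)\rho$.

Let $z_0\in I(f)$ and $z_{n+1}=f_n(z_n)$. Then $z_n\to\infty$, because $z_{nN}\to\infty$ and each $f_j$ maps bounded sets to bounded sets. Until Step 4, assume that

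$$
x_n:=\log|z_n|\ge Re^{2\Delta}\qquad\text{for all }n\ge0 .
$$

**Step 1: contraction.** Choose $w_n$ with $e^{w_n}=z_n$. Let $G_n$ be the map given by the estimate for $f_n$, with $G_n(w_{n+1})=w_n$. By the choice of $\rho$,

$$
\operatorname{Re}G_n(w)\ge\rho^{-1}\log\operatorname{Re}w\qquad\text{on }H_R:=\{\operatorname{Re}w\ge R\}. \tag{11}
$$

So on $H_R$ the hyperbolic derivative of $G_n$ satisfies

$$
\frac{|G_n'(w)|\operatorname{Re}w}{\operatorname{Re}G_n(w)}\le\frac{4\pi\rho}{\log R}\le\frac12 .
$$

As $H_R$ is hyperbolically convex, $G_n:H_R\to\mathbb H$ is $\frac12$-Lipschitz for $d$.

**Step 2: a pseudo-orbit.** For $t\ge0$ define

$$
t_0=t,\qquad t_{n+1}=x_{n+1}(e^{t_n}-1),\qquad v_n=v_n(t)=w_n+t_n .
$$

Then $\operatorname{Re}v_{n+1}=x_{n+1}e^{t_n}$. Integrating the bound on $G_n'$ along the horizontal segment from $w_{n+1}$ to $v_{n+1}$ gives $|G_n(v_{n+1})-w_n|\le4\pi t_n$.

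So the segment from $G_n(v_{n+1})$ to $v_n$ has Euclidean length at most $(4\pi+1)t_n$. By (11) and $\rho\ge1$, both its endpoints have real part greater than $t_n/\rho$. Therefore

$$
d\bigl(G_n(v_{n+1}),v_n\bigr)\le\Delta\qquad\text{for all }n\text{ and }t. \tag{12}
$$

**Step 3: the curve.** Let $D_n(t)$ be the closed hyperbolic disc of radius $2\Delta$ about $v_n(t)$. By (10), it lies in $H_R$. By Step 1 and (12), $G_n(D_{n+1}(t))\subset D_n(t)$.

So the points $G_n\circ\dots\circ G_{m-1}(v_m(t))$, for $m\ge n$, are defined and lie in $D_n(t)$. Those with indices $m$ and $m+1$ are at distance at most $2^{n-m}\Delta$. Hence they converge, uniformly in $t$, to a continuous function $\gamma_n(t)\in D_n(t)$. We have $\gamma_n=G_n\circ\gamma_{n+1}$ and $\gamma_n(0)=w_n$.

Put $\alpha_n=\exp\circ\,\gamma_n$. Then $\alpha_n(0)=z_n$ and $\alpha_{n+1}=f_n\circ\alpha_n$. By (10),

$$
e^{-2\Delta}(x_n+t_n)\le\log|\alpha_n(t)|\le e^{2\Delta}(x_n+t_n). \tag{13}
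$$

Thus $\alpha_0$ joins $z_0$ to $\infty$, and $f^n\circ\alpha_0=\alpha_{nN}\to\infty$ uniformly.

To see that $\alpha_0$ is injective, let $t<t'$. Since all $x_n\ge2$, we have $t_n'-t_n\ge2^n(t'-t)$. Hence

$$
\frac{x_{n+1}+t'_{n+1}}{x_{n+1}+t_{n+1}}=e^{t_n'-t_n}\to\infty .
$$

By (13), $\alpha_n(t)\ne\alpha_n(t')$ for large $n$. So $\alpha_0(t)\neq\alpha_0(t')$.

**Step 4: pulling back.** Every point of $I(f)$ has an iterate to which Steps 1–3 apply. So it suffices to show that if $f(z)$ has a curve $\alpha:[0,\infty)\to\mathbb C$ as in the theorem, then so does $z$. We use the usual lifting argument, as in [RRRS, §2].

Near any point, $f$ is a power map in suitable coordinates. So the injective curve $\alpha$ can always be lifted locally, even from a critical point. Let $\beta:[0,T)\to\mathbb C$ be a maximal lift with $\beta(0)=z$. It is injective, and $f^n\to\infty$ uniformly on it.

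If $T=\infty$, then $\beta(t)\to\infty$ because $\alpha(t)\to\infty$. If $T<\infty$, the cluster set of $\beta$ at $T$ is a connected subset of the countable set $f^{-1}(\alpha(T))\cup\{\infty\}$, so it is a single point. If that point were finite, the lift would extend. So $\beta$ tends to $\infty$ in both cases. ∎
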